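\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\remark}{\medskip\noindent{\bf Remark.}\ }

\begin{document}
\title{Heavy-tailed stochastic convex optimization: trimmed gradients and the price of foresight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of a convex risk when the subgradients have only a finite covariance and part of the sample is corrupted. A one-pass gradient method with sequential trimming attains the optimal sub-Gaussian, dimension-free rate, provided that the adversary cannot see future observations. If the adversary sees the whole sample, no estimator attains this rate: the best dimension-free dependence on the contamination level is $\eta^{1/4}$ rather than $\eta^{1/2}$.
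\end{abstract}

\section{Introduction}

Many problems of estimation and learning amount to minimizing a convex risk
\[
F(w)=\E f(w,Z),\qquad w\in W,
\]
from independent copies $Z_1,\ldots,Z_N$ of $Z$. Here $W\subset\R^d$ is compact and convex, and $f(\cdot,z)$ is a convex function on $\R^d$ for every $z$. We scale $W$ so that it lies in the Euclidean unit ball. An estimator $\wh w\in W$ is judged by its \emph{excess risk} $F(\wh w)-F(w^*)$, where $w^*$ minimizes $F$ on $W$.

Let $g(w,z)$ be a measurable choice of a subgradient of $f(\cdot,z)$ at $w$. Denote the mean and the covariance matrix of $g(w,Z)$ by $\mu(w)$ and $\Sigma_w$. Our only assumption is that, whenever $\|w\|\le2$, $F(w)$ is finite and
\begin{equation}\label{eq:class}
\|\mu(w)\|\le G,\qquad \lambda_{\max}(\Sigma_w)\le\sigma^2,\qquad \Tr(\Sigma_w)\le T,
\end{equation}
where $G>0$ and $0<\sigma^2\le T$. Thus $F$ is $G$-Lipschitz, but the individual losses need not be, and nothing is assumed to be smooth.

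For linear losses, the problem is essentially that of estimating the mean of a random vector, which is well understood. Lugosi and Mendelson \cite{LM21} showed that, even if an adversary replaces $\eta N$ of the observations, a multivariate trimmed mean has, with probability $1-\delta$, an error of the order of
\begin{equation}\label{eq:R}
\cR=\sqrt{\frac TN}+\sigma\sqrt{\frac{\log(3/\delta)}N}+\sigma\sqrt\eta .
\end{equation}
The dimension does not appear in \eqref{eq:R}, and the confidence and contamination levels multiply $\sigma$ rather than the possibly much larger $\sqrt T$. For general convex losses, a bound of this form has been missing even when $\eta=0$. This leads to the following question.

\begin{tcolorbox}
Suppose that \eqref{eq:class} holds and, for simplicity, that $G\le\sigma$. Is there an estimator whose excess risk is at most $c\cR$ with probability $1-\delta$, for every convex loss and in every dimension, where $c$ is an absolute constant?
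\end{tcolorbox}

The answer depends on what the adversary knows. We call the contamination \emph{causal} if the $t$-th observation is replaced, or not, on the basis of $Z_1,\ldots,Z_t$ alone. This covers clean data, Huber's model and contamination in total variation. In this case the answer is positive (Theorem~\ref{thm:causal}), and the estimator is an efficient variant of stochastic gradient descent.

We say that the adversary has \emph{foresight} if it inspects the entire sample before changing it, as in \cite{LM21}. Then the answer is negative (Theorem~\ref{thm:lower}). For $G=\sigma$, the term $\sigma\sqrt\eta$ must be replaced by $\sigma\eta^{1/4}$, and this exponent is attained (Theorem~\ref{thm:upper}).

Both upper bounds come from the idea behind \cite{LM21}. Let $k$ be of the order of $T/\sigma^2+\log(1/\delta)+\eta N$. In every direction, only $O(k)$ observations exceed the level $\sigma\sqrt{N/k}$, and trimming them costs $\sigma\sqrt{k/N}$, which is of the order of $\cR$. The obstacle in optimization is that this count cannot be made uniform in $w$. If $d$ is large, there may be points $w$ at which the whole sample is misleading. We therefore trim sequentially, using an ellipsoid built from past gradients, and prove a counting lemma for the resulting process.

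\subsection*{Related work}

The usual remedy for heavy tails is to clip the norm of the gradient. This gives bounds of the order of $\sqrt{T\log(1/\delta)/N}$; see Nazin, Nemirovsky, Tsybakov and Juditsky \cite{NNTJ} and Gorbunov, Danilova and Gasnikov \cite{GDG}. The best dimension-free bounds that we know of are due to Das, Nagaraj, Pal, Suggala and Varshney \cite{Das} and to Liu \cite{Liu}. Apart from terms involving $G$ and iterated logarithms, they have the form
\[
\sqrt{\frac TN}+\sqrt{\frac{\sigma\sqrt T\log(1/\delta)}{N}} .
\]
This exceeds \eqref{eq:R} by a factor of order $(T/\sigma^2)^{1/4}$ once $\log(1/\delta)\ge T/\sigma^2$. Theorem~\ref{thm:causal} removes the factor. It uses a $(d+1)\times(d+1)$ matrix, whereas clipping needs only $O(d)$ memory.

Another approach runs a robust mean estimator inside gradient descent \cite{Prasad,Sever}. If each step uses fresh data, the number of steps enters the bound. If the data are reused, uniformity in $w$ brings in the dimension. In the latter way, Gao, Lowy, Zhou and Wright \cite{Gao} obtained, up to logarithmic factors, the rate $\sigma\sqrt{d/N}+\sigma\sqrt\eta$ against an adversary with foresight. Theorem~\ref{thm:lower} shows that $\sigma^2d$ cannot be replaced there by $T$.

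Blanc and Valiant \cite{BV} proved that adaptive and oblivious adversaries are equivalent if the sample size may grow with the logarithm of the size of the domain. Lechner, Bie and Kamath \cite{LBK} separated the two for distribution learning. Our lower bound combines Feldman's example of overfitting \cite{Fel}, which builds on \cite{SSSS}, with a planting argument.

Removing points until the empirical covariance is bounded is the principle of spectral filtering, which is known to give sub-Gaussian mean estimators \cite{DKP,HLZ,ORT}. The moving barrier in our trimming rule is borrowed from Batson, Spielman and Srivastava \cite{BSS} and from Srivastava and Vershynin \cite{SV}. Processing vectors online according to their leverage appears in Cohen, Musco and Pachocki \cite{CMP}.

Section~\ref{sec:causal} treats causal contamination. Section~\ref{sec:foresight} states the results for an adversary with foresight, and Section~\ref{sec:proofs} proves them.

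\section{The causal case}\label{sec:causal}

Throughout, $c,c_0,c_1,\ldots$ are positive absolute constants, and
\[
\phi_Q(x)=\max\{-Q,\min\{x,Q\}\},\qquad \eps=\eta+\frac{\log(3/\delta)}N .
\]
The statistician observes $\wt Z_1,\ldots,\wt Z_N$. Formally, the contamination is causal if there is a filtration $(\mathcal F_t)$ such that $Z_t$ is independent of $\mathcal F_{t-1}$ and both $Z_t$ and $\wt Z_t$ are $\mathcal F_t$-measurable. We write $\E_{t-1}$ for expectation given $\mathcal F_{t-1}$.

We first recall why $\cR$ cannot be improved. Assume that $\delta\le1/8$, $d\ge T/\sigma^2$ and $\cR\le c\min\{G,\sigma\}$. Let $W$ be the unit ball and $f(w,z)=-\inr{w,z}$. Draw signs $\theta_1,\ldots,\theta_m$ uniformly, and let $Z$ equal $\theta_j\sigma p^{-1/2}e_j$ with probability $p$ for each $j\le m$, and $0$ otherwise. If $m'$ indices satisfy $\theta_j\wh w_j\le0$, the excess risk is at least $\sigma\sqrt p\,(\sqrt m-\sqrt{m-m'})$. A sign that is not observed is missed with probability at least $1/2$. Three choices of the parameters give the three terms of $\cR$.
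\begin{itemize}
\item If $m=\lfloor T/\sigma^2\rfloor$ and $p=1/(2N)$, then $\E m'\ge m/4$, so $m'\ge m/8$ with probability at least $1/7$.
\item If $m=1$ and $p=\log(1/(4\delta))/(2N)$, the sample is identically zero with probability at least $4\delta$.
\item If $m=1$ and $p=\eta/2$, a causal adversary erases all nonzero points with probability at least $1/2$.
\end{itemize}

We now describe the estimator. It discards a gradient if no vector of norm at most $G$ is close to it, where the distance is magnified in the directions in which past gradients have been large. One extra coordinate records the component along the current iterate.

\begin{tcolorbox}
{\bf Trimmed gradient descent.}
Set $s^2=\sigma^2+G\sqrt{T/N}$ and $u_t=16s^2(N+t)$. Let $w_1\in W$, and let $A_0$ be the zero $(d+1)\times(d+1)$ matrix. For $t=1,\ldots,N$:
\begin{description}
\item{(1)} Put $L_tx=(x,\inr{x,w_t})\in\R^{d+1}$, $B_t=(u_tI-A_{t-1})^{-1}$, and
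\[
\ell_t(x)=\min_{\|a\|\le G}\inr{L_t(x-a),B_tL_t(x-a)} .
\]
\item{(2)} Compute $\wt g_t=g(w_t,\wt Z_t)$ and the minimizer $a_t$ for $x=\wt g_t$. If $\ell_t(\wt g_t)\le1/2$, set $h_t=\wt g_t$ and $y_t=L_t(\wt g_t-a_t)$. Otherwise the round is \emph{trimmed}, and $h_t=0$, $y_t=0$.
\item{(3)} Set $A_t=A_{t-1}+y_ty_t^\top$. Let $w_{t+1}$ be the projection of $w_t-\gamma_th_t$ onto $W$, where $\gamma_t=(2/\sum_{i\le t}\|h_i\|^2)^{1/2}$ and $\gamma_th_t=0$ if $h_t=0$.
\end{description}
Return $\wh w=N^{-1}\sum_{t=1}^Nw_t$.
\end{tcolorbox}

Apart from the projection, a round consists of inverting one matrix and minimizing a convex quadratic over a ball. The procedure uses neither $\delta$ nor $\eta$.

\begin{theorem}\label{thm:causal}
Assume that \eqref{eq:class} holds for $w\in W$ and that the contamination is causal. For every $\delta\in(0,1)$ and $\eta\ge0$, the following holds with probability at least $1-\delta$. If at most $\eta N$ observations have been changed, then
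\[
F(\wh w)-F(w^*)\le150\,\cE,\qquad\text{where}\quad \cE=\cR+\frac G{\sqrt N}+G\eps .
\]
\end{theorem}

\remark If $G\le\min\{\sqrt T,\sigma/\sqrt\eps\}$, then $\cE\le3\cR$, and the bound is optimal. In particular, this answers the question of the introduction: for $G\le\sigma$ and $\eps\le1$ the condition holds, while for $\eps>1$ the trivial bound $2G$ suffices. For larger $G$, the term $G/\sqrt N$ is unavoidable in high dimension for methods that evaluate $N$ subgradients, even without noise \cite{NY}. We do not claim that the term $G\eps$ is necessary.

\medskip
The standard restarting device \cite{HK} gives the corresponding fast rate.

\begin{corollary}\label{cor:strong}
In the setting of Theorem~\ref{thm:causal}, let $N\ge2$ and suppose that $F(w)-F(w^*)\ge\frac\lambda2\|w-w^*\|^2$ on $W$. There is a one-pass estimator, depending also on $\lambda$, $\delta$ and $\eta$, that satisfies the conclusion of the theorem with $150\,\cE$ replaced by $c\,\cE^2/\lambda$.
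\end{corollary}

\subsection{Proof of Theorem \ref{thm:causal}}

Set
\[
x=\log(3/\delta),\qquad k=\frac T{s^2}+x+\eta N .
\]
Let $g_t=g(w_t,Z_t)$ be the uncorrupted subgradient, and let $\mu_t=\mu(w_t)=\E_{t-1}g_t$. We use the following consequence of Markov's inequality three times. If $(Y_t)$ is adapted, $(r_t)$ is predictable and $\E_{t-1}e^{Y_t}\le e^{r_t}$, then
\begin{equation}\label{eq:mart}
\sum_tY_t\le\sum_tr_t+x\qquad\text{with probability at least }1-\delta/3 .
\end{equation}
For $Y_t\in[0,1]$ one may take $r_t=2\E_{t-1}Y_t$, because $e^y\le1+2y$ on $[0,1]$.

The first step is the counting lemma. It shows that the retained vectors are small in every direction, although few are discarded.

\begin{lemma}\label{lem:count}
We always have $A_t\prec u_tI$ for all $t$. Moreover, with probability at least $1-\delta/3$, if at most $\eta N$ observations have been changed, then at most $2k$ uncorrupted rounds are trimmed and $\Tr(A_N)\le32s^2Nk$.
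\end{lemma}

\begin{proof}
If $A_{t-1}\prec u_{t-1}I$, then $B_t$ is positive definite. Since $\inr{y_t,B_ty_t}\le1/2$, it follows that $A_t\prec u_tI$. This proves the first claim by induction.

For $0\preceq A\prec uI$, define
\[
\Phi(u,A)=-\log\det(I-A/u)\ge\Tr(A)/u,
\]
and let $b_t=\Tr(B_t-u_t^{-1}I)$. If $\alpha_j$ are the eigenvalues of $A$, then
\[
-\partial_u\Phi(u,A)=\sum_j\Big(\frac1{u-\alpha_j}-\frac1u\Big),
\]
which is nonnegative and nonincreasing in $u$. Hence moving the barrier lowers the potential:
\[
\Phi(u_t,A_{t-1})\le\Phi(u_{t-1},A_{t-1})-16s^2b_t .
\]
By the matrix determinant lemma,
\[
\Phi(u_t,A_t)-\Phi(u_t,A_{t-1})=-\log(1-\inr{y_t,B_ty_t})\le2\inr{y_t,B_ty_t}.
\]
The right-hand side is at most $1$ in every round. In an uncorrupted round it is at most $q_t=\min\{2\ell_t(g_t),1\}$. Summing over $t$ and using $\Phi(u_0,A_0)=0$, we get
\begin{equation}\label{eq:pot}
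\Phi(u_N,A_N)+16s^2\sum_tb_t\le\sum_tq_t+\eta N .
\end{equation}

To bound $q_t$, take $a=\mu_t$ in the definition of $\ell_t$. Since $\|L_t\|\le\sqrt2$, the matrix $L_t\Sigma_{w_t}L_t^\top$ has trace at most $2T$ and norm at most $2\sigma^2$. Also, $B_t$ is the sum of $u_t^{-1}I$ and a positive semidefinite matrix of trace $b_t$. Therefore
\[
\E_{t-1}q_t\le2\Tr(B_tL_t\Sigma_{w_t}L_t^\top)\le\frac{4T}{u_t}+4\sigma^2b_t\le\frac T{4s^2N}+4s^2b_t .
\]
By \eqref{eq:mart}, with probability at least $1-\delta/3$,
\begin{equation}\label{eq:q}
\sum_tq_t\le\frac T{2s^2}+8s^2\sum_tb_t+x .
\end{equation}
Substituting \eqref{eq:q} into \eqref{eq:pot} gives $\Phi(u_N,A_N)\le k$. Thus $\Tr(A_N)\le u_Nk=32s^2Nk$.

On the other hand, \eqref{eq:pot} implies $8s^2\sum_tb_t\le\frac12(\sum_tq_t+\eta N)$. Substituting this into \eqref{eq:q} gives $\sum_tq_t\le T/s^2+\eta N+2x\le2k$. Finally, $q_t=1$ in each uncorrupted round that is trimmed.
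\end{proof}

Write $v_t=w_t-w^*$, so that $\|v_t\|\le2$, and define
\[
\zeta_t=\inr{g_t-\mu_t,v_t},\qquad\wt\zeta_t=\inr{h_t-\mu_t,v_t}.
\]
Since $F$ is convex and $\mu_t$ is a subgradient of $F$ at $w_t$,
\begin{equation}\label{eq:decomp}
N\big(F(\wh w)-F(w^*)\big)\le\sum_t\inr{\mu_t,v_t}=\sum_t\inr{h_t,v_t}-\sum_t\wt\zeta_t .
\end{equation}
We bound the last sum by comparing $\wt\zeta_t$ with the truncation of $\zeta_t$ at the level $Q=s\sqrt{N/k}$. This truncation is used only in the analysis.

Note that $\E_{t-1}\zeta_t=0$ and $\E_{t-1}\zeta_t^2\le4s^2=4Q^2k/N$. By Chebyshev's inequality and \eqref{eq:mart}, with probability at least $1-\delta/3$,
\begin{equation}\label{eq:large}
|\{t:|\zeta_t|>Q\}|\le8k+x\le9k .
\end{equation}
Next, let $Y_t=-\phi_Q(\zeta_t)/Q$. As $(|\zeta|-Q)_+\le\zeta^2/(4Q)$, we have $\E_{t-1}Y_t\le k/N$. Also $\E_{t-1}Y_t^2\le4k/N$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we may apply \eqref{eq:mart} with $r_t=5k/N$. So, with probability at least $1-\delta/3$,
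\begin{equation}\label{eq:trunc}
-\sum_t\phi_Q(\zeta_t)\le6Qk=6s\sqrt{Nk}.
\end{equation}

From now on, assume that at most $\eta N$ observations have been changed and that \eqref{eq:large}, \eqref{eq:trunc} and the conclusion of Lemma~\ref{lem:count} hold. Let $J$ be the set of rounds that are corrupted, trimmed, or have $|\zeta_t|>Q$. Then $|J|\le12k$, and $\wt\zeta_t=\phi_Q(\zeta_t)$ for $t\notin J$.

The extra coordinate turns the moving direction $v_t$ into a fixed one. Indeed, for $\theta=(-w^*,1)$ we have $\inr{L_tz,\theta}=\inr{z,v_t}$ for every $z\in\R^d$. In a round that is not trimmed, $\wt\zeta_t=\inr{a_t-\mu_t,v_t}+\inr{y_t,\theta}$. In a trimmed round, $\wt\zeta_t=-\inr{\mu_t,v_t}$. In both cases, whether or not the round is corrupted,
\[
|\wt\zeta_t|\le4G+|\inr{y_t,\theta}| .
\]
Furthermore, $\sum_t\inr{y_t,\theta}^2=\inr{\theta,A_N\theta}\le2u_N=64s^2N$. By the Cauchy--Schwarz inequality,
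\begin{align}
-\sum_t\wt\zeta_t&\le-\sum_t\phi_Q(\zeta_t)+\sum_{t\in J}\big(|\wt\zeta_t|+Q\big)\nonumber\\
&\le6s\sqrt{Nk}+48Gk+\sqrt{12k\cdot64s^2N}+12s\sqrt{Nk}\nonumber\\
&\le46s\sqrt{Nk}+48Gk.\label{eq:noise}
\end{align}

The other sum in \eqref{eq:decomp} is the regret of projected gradient descent with the adaptive step size of \cite{SM}. We may ignore the initial rounds in which $h_t=0$. For the others,
\[
\inr{h_t,v_t}\le\frac{\|v_t\|^2-\|v_{t+1}\|^2}{2\gamma_t}+\frac{\gamma_t}2\|h_t\|^2 .
\]
As $\gamma_t$ is nonincreasing and $\|v_t\|\le2$, summation gives
\[
\sum_t\inr{h_t,v_t}\le\frac2{\gamma_N}+\frac12\sum_t\gamma_t\|h_t\|^2\le2\sqrt2\Big(\sum_t\|h_t\|^2\Big)^{1/2}.
\]
Since $\|h_t\|\le G+\|y_t\|$ and $\sum_t\|y_t\|^2=\Tr(A_N)\le32s^2Nk$, the regret is at most $3G\sqrt N+16s\sqrt{Nk}$. Together with \eqref{eq:decomp} and \eqref{eq:noise}, this shows that
\[
F(\wh w)-F(w^*)\le\frac{3G}{\sqrt N}+62s\sqrt{\frac kN}+48\frac{Gk}N .
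\]
It remains to recall that $k/N=T/(Ns^2)+\eps$ and $s^2=\sigma^2+G\sqrt{T/N}$. Thus
\[
s\sqrt{\frac kN}\le\sqrt{\frac TN}+s\sqrt\eps\le\frac32\sqrt{\frac TN}+\sigma\sqrt\eps+\frac{G\eps}2,
\qquad
\frac{Gk}N\le\sqrt{\frac TN}+G\eps,
\]
and the theorem follows.\qed

\subsection{Proof of Corollary \ref{cor:strong}}

By translation and scaling, Theorem~\ref{thm:causal} holds on a set contained in any ball of radius $D$, with the bound multiplied by $D$. Let $j_0=\lfloor\log_2N\rfloor$ and $D_j=40000\cdot16^j\cE/\lambda$. For $j=j_0,\ldots,1$, run trimmed gradient descent on the next $N_j=\lfloor2^{-j}N\rfloor$ observations. Take as the domain the intersection of $W$ with the ball of radius $D_j$ around the previous output, or around an arbitrary point of $W$ when $j=j_0$.

Apply the theorem to stage $j$, conditionally on the past, with confidence parameter $2^{-j}\delta$ and at most $\eta N$ corrupted points. We have $N/N_j\le2^{j+1}$ and $\log(3\cdot2^j/\delta)\le2^j\log(3/\delta)$. So, if $w^*$ lies in the domain, the output has excess risk at most $300\cdot4^j\cE D_j$. Its squared distance from $w^*$ is then at most $600\cdot4^j\cE D_j/\lambda\le D_{j-1}^2$, and $w^*$ lies in the next domain.

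The induction starts because every point of $W$ is within $2G/\lambda\le D_{j_0}$ of $w^*$. The failure probabilities add up to at most $\delta$, and the last stage gives the claim.\qed

\section{Contamination with foresight}\label{sec:foresight}

Now the adversary sees $Z_1,\ldots,Z_N$ and then replaces at most $\eta N$ of them by other points of the sample space. For mean estimation this costs nothing beyond \eqref{eq:R}. For convex optimization, the adversary can look for a direction that is harmful but happens to look harmless on the entire sample, and then plant a few observations that recommend it.

\begin{theorem}\label{thm:lower}
Let $\eta\in(0,1)$, and let $M$ be an integer with
\[
32\le M\le\min\Big\{\frac T{\sigma^2},\ \frac G{\sigma\sqrt\eta},\ \frac1\eta\Big\}.
\]
Let $d\ge cMN\log(2+G/\sigma)$, and let $W$ be the unit ball of $\R^d$. There is a convex loss $f$ with the following property. For every, possibly randomized, estimator there are a distribution satisfying \eqref{eq:class} and an adversary with foresight such that, with probability greater than $1/100$,
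\[
F(\wh w)-F(w^*)\ge\frac{\sigma\sqrt{M\eta}}{400}.
\]
\end{theorem}

Foresight thus multiplies the term $\sigma\sqrt\eta$ by $\sqrt M$, however large the sample is. Choosing $M=\lfloor G/(\sigma\sqrt\eta)\rfloor$, when this is allowed, gives a lower bound of the order of $\sqrt{G\sigma}\,\eta^{1/4}$. The next result matches it.

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:class} and $\cR\le c_1\sigma$. There is an estimator such that, for every adversary with foresight, with probability at least $1-\delta$,
\[
F(\wh w)-F(w^*)\le c\sqrt{G\cR}.
\]
In particular, if $\eta N\ge T/\sigma^2+\log(3/\delta)$, the excess risk is at most $c'\sqrt{G\sigma}\,\eta^{1/4}$.
\end{theorem}

\remark If $T$ is small, one may simply use fewer points. Let $1/N\le\eta\le1/400$. A random subsample of size $\lfloor1/(200\eta)\rfloor$ avoids all corrupted points with probability at least $0.995$. Applying Theorem~\ref{thm:causal} to it gives excess risk at most $c(G+\sqrt T)\sqrt\eta$ with probability $0.99$.

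Consequently, suppose that $G=\sigma$, $\delta=1/100$, $\eta$ is below an absolute constant, $\eta N\ge T/\sigma^2$ and $d\ge cN/\sqrt\eta$. Then the minimax excess risk under foresight is of the order of
\[
\min\big\{\sqrt{T\eta},\ \sigma\eta^{1/4}\big\},
\]
whereas under causal contamination it is of the order of $\sigma\sqrt\eta$. (If no $M\ge32$ is admissible, the lower bound comes from the linear losses of Section~\ref{sec:causal}.) We do not determine the minimax risk under foresight for smaller $N$, nor its exact dependence on $\delta$.

\remark The separation does not need heavy tails. Take $\sigma=G\sqrt\eta$, $T=G^2$ and $M=\lfloor1/\eta\rfloor$, with $\eta\le1/32$. Every loss in the proof of Theorem~\ref{thm:lower} is then $15G$-Lipschitz, and the excess risk is at least $cG\sqrt\eta$. For the same parameters, the contamination term in Theorem~\ref{thm:causal} is of the order of $G\eta$.

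\subsection{The estimator of Theorem \ref{thm:upper}}

For an integer $m<N/2$, let $\TM_m(x_i)$ be the average of $x_1,\ldots,x_N$ after the $m$ largest and the $m$ smallest are deleted. This statistic is nondecreasing in each argument, and it commutes with translations and with multiplication by positive numbers. The estimator selects a point at which no trimmed directional derivative of a regularized loss is significantly negative. This is the analogue of the intersection of slabs in \cite{LM21}. We make no claim of computational efficiency for it. The constants $c_2,c_3$ are those of Lemma~\ref{lem:tm} below.

\begin{tcolorbox}
{\bf Trimmed stationary point.}
\begin{description}
\item{(1)} Set $k=T/\sigma^2+\eps N$, $m=\lceil c_2k\rceil$, $R=c_3\sigma\sqrt{k/N}$, $\lambda=2\sqrt{GR}$ and $\rho=\min\{1/2,\sqrt{R/G}\}$.
\item{(2)} Let $g_\rho(w,z)=\E\,g(w+\rho U,z)$, where $U$ is uniform on the unit ball.
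\item{(3)} Let $\Gamma$ be the set of $w\in W$ such that, for every $w'\in W$,
\[
\TM_m\big(\inr{g_\rho(w,\wt Z_i)+\lambda w,\ w-w'}\big)\le R\|w-w'\| .
\]
\item{(4)} Return any $\wh w\in\Gamma$, or any point of $W$ if $\Gamma$ is empty.
\end{description}
\end{tcolorbox}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:upper}}\label{sec:proofs}

\subsection{The lower bound}

Set
\[
p=\frac\eta{400},\qquad q=\min\Big\{\frac12,\frac{\sigma^2}{2G^2}\Big\},\qquad H=\frac\sigma{\sqrt{2p}},\qquad\tau=\frac1{\sqrt M},
\]
and $\Delta=pH\sqrt M=\sigma\sqrt{M\eta/800}$. Since $M\sigma\sqrt\eta\le G$, we have $\Delta\le G\tau/28$.

Let $\mathcal U$ be a set of $\lceil40000\,q^{-N}\rceil$ unit vectors in $\R^{d_0}$ whose pairwise inner products are at most $1/2$. By the usual volume argument, it exists with $d_0\le cN\log(2+G/\sigma)$. Choose $M$ disjoint blocks of $d_0$ coordinates in $\R^d$. For $a=(i,u)\in\{1,\ldots,M\}\times\mathcal U$, let $e_a$ be the unit vector that equals $u$ in block $i$ and vanishes elsewhere.

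An observation is $z=(S,b)$, where $S$ is a set of such pairs and $b\in\R^d$. The loss is
\[
f(w,z)=\frac G2\max_{a\in S}\Big(\inr{e_a,w}-\frac\tau2\Big)_+-H\inr{b,w},
\]
with an empty maximum equal to zero. As a subgradient of the first term we take $(G/2)e_a$ if the term is positive, where $a$ is the first maximizer in a fixed ordering of the pairs. Otherwise we take $0$.

The distributions are indexed by $\theta=(j,(u_i)_{i\ne j})$, where $j\le M$ and $u_i\in\mathcal U$. Call the pairs $(i,u_i)$, $i\ne j$, \emph{marked}. Under $P_\theta$, the components $S$ and $b$ are independent. The set $S$ contains no marked pair and contains each other pair independently with probability $1-q$. The vector $b$ equals $e_{(i,u_i)}$ with probability $p$ for each $i\ne j$, and is zero otherwise. Write $F_\theta$ for the risk.

Let us check \eqref{eq:class}. Fix $w$ and consider the first maximizer of $\inr{e_a,w}$ among the unmarked pairs. It belongs to $S$ with probability $1-q$, and on this event the subgradient of the first term takes a fixed value. So that subgradient has norm at most $G/2$, and its covariance has trace at most $qG^2\le\sigma^2/2$.

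The covariance of $Hb$ has norm at most $pH^2=\sigma^2/2$ and trace at most $M\sigma^2/2\le T/2$. Its mean has norm at most $\Delta\le G/2$. By independence, \eqref{eq:class} holds.

Now draw $\theta$ uniformly. The adversary forms the set
\[
K=\{u\in\mathcal U:(j,u)\notin S_t\text{ for every }t\le N\}
\]
and picks $u_j$ uniformly from $K$, or arbitrarily if $K$ is empty. It then replaces each $b_t$ that equals zero by $e_{(j,u_j)}$, independently with probability $p/(1-(M-1)p)$. Each observation is changed with probability $p$. By Markov's inequality, more than $\eta N$ changes are called for with probability at most $1/400$. In that event the adversary does nothing.

\begin{lemma}\label{lem:ideal}
Consider an ideal experiment in which $j,u_1,\ldots,u_M$ are independent and uniform, and the data are generated as under $P_\theta$, except that all $M$ pairs $(i,u_i)$ are marked and each $e_{(i,u_i)}$ has probability $p$. The laws of $(j,u_1,\ldots,u_M,\wt Z_1,\ldots,\wt Z_N)$ in the true and the ideal experiments are within total variation distance $1/200$.
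\end{lemma}

\begin{proof}
At a cost of $1/400$, we may ignore the limit on the number of changes. Condition on $j$, and let $V$ denote the restrictions of $S_1,\ldots,S_N$ to block $j$. Given $(V,u_j)$, all the other variables have the same law in the two experiments.

Let $\nu$ be the law of $V$ in the true experiment. In the ideal one, $(V,u_j)$ has probability
\[
\frac{\nu(V)\,\mathbf 1\{u_j\in K\}}{|\mathcal U|\,q^N}.
\]
So there, too, $u_j$ is uniform on $K$ given $V$, and $V$ has density $|K|/(|\mathcal U|q^N)$ with respect to $\nu$. Under $\nu$, $|K|$ is binomial with parameters $|\mathcal U|$ and $q^N$. The distance between the two laws is therefore
\[
\frac12\,\E_\nu\Big|\frac{|K|}{|\mathcal U|q^N}-1\Big|\le\frac1{2\sqrt{|\mathcal U|q^N}}\le\frac1{400}.\qedhere
\]
\end{proof}

In the ideal experiment, $j$ is independent of $(\wh w,u_1,\ldots,u_M)$. Condition on the latter and put $t_i=\inr{e_{(i,u_i)},\wh w}$, so that $\sum_it_i^2\le1$. The pair $(j,u_j)$ is not marked under $P_\theta$, and $1-q\ge1/2$. Hence
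\[
F_\theta(\wh w)\ge\frac G4\Big(t_j-\frac\tau2\Big)_+-\frac\Delta{\sqrt M}\sum_{i\ne j}t_i .
\]
At the point $\tau\sum_{i\ne j}e_{(i,u_i)}\in W$, the first term of the loss vanishes almost surely. Thus $\min_WF_\theta\le-\Delta(1-1/M)$.

Let $I=\{i:t_i>3\tau/4\}$. If $|I|\le M/64$, then, whatever $j$ is,
\[
\sum_{i\ne j}t_i\le\frac34\sqrt M+\sqrt{|I|}\le\frac78\sqrt M ,
\]
and the excess risk is at least $\Delta(1/8-1/M)\ge3\Delta/32$. If $|I|>M/64$, then $j\in I$ with probability greater than $1/64$. In that case, since $\sum_{i\ne j}t_i\le\sqrt M$, the excess risk is at least $G\tau/16-\Delta/M\ge\Delta$.

By Lemma~\ref{lem:ideal}, in the true experiment the excess risk is at least $3\Delta/32\ge\sigma\sqrt{M\eta}/400$ with probability at least $1/64-1/200>1/100$. This holds on average over $\theta$, and hence for some $\theta$.\qed

\subsection{The upper bound}

We need the trimmed mean to be accurate in all directions, but at only one point $w$. The following lemma is a variant of the main estimate of \cite{LM21}; see also Oliveira and Resende \cite{OR}. We include the proof.

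\begin{lemma}\label{lem:tm}
Let $X_1,\ldots,X_N$ be i.i.d.\ with mean $\mu$ and a covariance matrix of norm at most $\sigma^2$ and trace at most $T$. Let $\wt X_1,\ldots,\wt X_N$ differ from them in at most $\eta N$ places. There are absolute constants $c_2,c_3$ such that, if $k=T/\sigma^2+\eps N$ and $m=\lceil c_2k\rceil\le N/4$, then with probability at least $1-\delta$, for all $v\in\R^d$,
\[
\big|\TM_m(\inr{\wt X_i,v})-\inr{\mu,v}\big|\le c_3\sigma\sqrt{k/N}\,\|v\| .
\]
\end{lemma}

\begin{proof}
We may assume that $\mu=0$ and $\|v\|=1$. Let $Q=\sigma\sqrt{N/k}$. For a $1$-Lipschitz function $\psi$ with $\psi(0)=0$ and $|\psi|\le1$, set
\[
D_\psi=\sup_{\|v\|=1}\Big|\sum_i\big(\psi(\inr{X_i,v}/Q)-\E\psi(\inr{X_i,v}/Q)\big)\Big| .
\]
Symmetrization and contraction \cite{LT} give $\E D_\psi\le4\sqrt{NT}/Q\le4k$. For each $v$, the variances of the summands add up to at most $N\sigma^2/Q^2=k$. Talagrand's inequality \cite{Tal} then states that, with probability at least $1-e^{-y}$,
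\[
D_\psi\le c\big(\E D_\psi+\sqrt{ky}+y\big).
\]
Take $y=k\ge\log(3/\delta)$. With probability at least $1-\delta$, we get $D_\psi\le c_0k$ for both $\psi(t)=\min\{t^2,1\}/2$ and $\psi=\phi_1$. For either function, the expectations add up to at most $k/2$ in absolute value.

Allowing for $\eta N\le k$ changes, we obtain, for every unit vector $v$,
\[
|\{i:|\inr{\wt X_i,v}|>Q\}|\le(2c_0+2)k,\qquad
\Big|\sum_i\phi_Q(\inr{\wt X_i,v})\Big|\le(c_0+3)Qk .
\]
Let $c_2=2c_0+2$. Then the $N-2m$ retained values lie in $[-Q,Q]$, so their sum differs from $\sum_i\phi_Q(\inr{\wt X_i,v})$ by at most $2mQ$. Dividing by $N-2m\ge N/2$ completes the proof.
\end{proof}

We turn to Theorem~\ref{thm:upper}. Note that $\sigma\sqrt{k/N}\le\cR$, so $m\le N/4$ if $c_1$ is small enough.

The function $F_\rho(w)=\E F(w+\rho U)$ is convex and continuously differentiable near $W$. It satisfies $|F_\rho-F|\le G\rho$ on $W$, and its gradient is $\E\,g_\rho(w,Z)$. By Jensen's inequality, the covariance of $g_\rho(w,Z)$ obeys the bounds in \eqref{eq:class}. Being an average of translates of a subgradient map, $g_\rho(\cdot,z)$ is monotone for every $z$:
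\begin{equation}\label{eq:mono}
\inr{g_\rho(w,z)-g_\rho(w',z),\,w-w'}\ge0 .
\end{equation}

Let $w_\lambda$ minimize $F_\rho(w)+\frac\lambda2\|w\|^2$ on $W$. This point is not random, and
\[
\inr{\nabla F_\rho(w_\lambda)+\lambda w_\lambda,\,w-w_\lambda}\ge0\qquad\text{for all }w\in W .
\]
Apply Lemma~\ref{lem:tm} to $X_i=g_\rho(w_\lambda,Z_i)$ and work on the event that it provides. Taking $v=w_\lambda-w'$ shows that $w_\lambda\in\Gamma$, so $\Gamma$ is not empty.

Now let $v=\wh w-w_\lambda$. By the definition of $\Gamma$, by \eqref{eq:mono} and the monotonicity of $\TM_m$, and by Lemma~\ref{lem:tm} once more,
\begin{align*}
R\|v\|&\ge\TM_m\big(\inr{g_\rho(\wh w,\wt Z_i)+\lambda\wh w,v}\big)\\
&\ge\TM_m\big(\inr{g_\rho(w_\lambda,\wt Z_i)+\lambda w_\lambda,v}\big)+\lambda\|v\|^2\\
&\ge-R\|v\|+\lambda\|v\|^2 .
\end{align*}
Hence $\|\wh w-w_\lambda\|\le2R/\lambda$. Since $F$ is $G$-Lipschitz and $F_\rho(w_\lambda)\le F_\rho(w^*)+\lambda/2$,
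\[
F(\wh w)-F(w^*)\le\frac{2GR}\lambda+\frac\lambda2+2G\rho\le4\sqrt{GR}\le4\sqrt{c_3G\cR},
\]
which proves Theorem~\ref{thm:upper}.\qed

\end{document}
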